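# An order-free Composition–Diamond lemma and the classification of Rota–Baxter and differential type identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bokut, Chen and Qiu proved a Composition–Diamond lemma for associative algebras with operators and applied it to the Rota–Baxter and λ-differential identities. We prove a version for Rota–Baxter normal forms that needs neither a monomial order nor termination. We then find all identities $P(x)P(y)=P(B(x,y))$ and $D(xy)=N(x,y)$ for which their basis theorems hold, with no bound on the number of operators in $B$ or $N$. This settles two classification conjectures in Rota's program. The Rota–Baxter type conjecture is true for identities not involving $P(1)$, and false in general. The differential type conjecture is false even for identities not involving $D(1)$, and we give the correct list for those.

## 1. Introduction

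### Notation and previous results

Let $\Omega$ be a set of unary operators. *Words* are built from the letters of a set $X$ by concatenation and the operators. As in [1], words are nonempty unless stated otherwise.

- A *bracket* is a word $P(w)$ with $P\in\Omega$.
- An *RB word* is a word with no two adjacent brackets at any level.
- A *differential word* is a product of factors $D^i(x)$ with $x\in X$ and $i\ge0$.
- A polynomial is *bilinear* if each of its words contains $x$ and $y$ exactly once.

We write $F_\Phi(X)$ for the free associative $\Omega$-algebra satisfying the identities $\Phi$. We write $S_\varphi$ for the set of all instances $\varphi(u,v)$, where $u,v$ are words.

The Composition–Diamond (CD) lemma [1, Theorem 3.2] assumes a monomial order. It says that a set $S$ of monic polynomials is a Gröbner–Shirshov basis if and only if the words containing no leading word of $S$ form a basis of the quotient. In [1] it is used to show that the RB words form a basis of the free Rota–Baxter algebra, and the differential words a basis of the free λ-differential algebra.

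The lemma was extended to unital algebras in [2] and related to convergent rewriting in [3, 4]. Liu and Malbos [6] replaced the monomial order by termination of the rewriting system.

Guo, Sit and Zhang [2] and Gao, Guo, Sit and Zheng [3] asked for which other identities these basis theorems hold. They allow the empty word $1$, and hence the *constants* $P(1)$, $D(1)$, and so on. Their definitions are as follows.

- A bilinear combination $B$ of RB words is of **Rota–Baxter type** if the rules $P(u)P(v)\to P(B(u,v))$ terminate and $B(B(u,v),w)-B(u,B(v,w))$ rewrites to $0$ for all words $u,v,w$.
- A bilinear $N$ with no subword $D(uv)$, $u,v\ne1$, is of **differential type** if $N(uv,w)-N(u,vw)$ rewrites to $0$ for all words $u,v,w\neq1$. The rules are $D(uv)\to N(u,v)$ for $u,v\ne1$.

It is conjectured in [2, 3] that fourteen families exhaust the Rota–Baxter type. In these families each word of $B$ contains $P$ at most once, and the constant-free members are those in Theorem 2(d) below. Conjecture 4.7 of [2] says that six families exhaust the differential type in characteristic zero. All six are *first order*, meaning that no $D^i(x)$ or $D^i(y)$ with $i\ge2$ occurs. See the survey [5].

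The listed families are known to be of the stated types [2, 3]. To my knowledge, the only evidence for completeness was computer search in bounded operator degree. Related computer classifications, based on a rank criterion, reach two operators per word [7] and three operators per word [8].

### New results

**Theorem 1 (order-free CD lemma).** Let $K$ be a commutative ring, $\Omega$ any set of unary operators, and $\Phi$ any set of bilinear identities. The RB words form a $K$-basis of $F_\Phi(X)$ for every $X$ if and only if both of the following hold:

1. the bilinear RB words span the bilinear part of $F_\Phi(x,y)$;
2. the RB words multilinear in $x,y,z$ are linearly independent in $F_\Phi(x,y,z)$.

In the remaining theorems the ground ring is a field $\Bbbk$ of characteristic different from $2$.

**Theorem 2.** Let $B$ be a constant-free bilinear combination of RB words, and let $\varphi=P(x)P(y)-P(B(x,y))$. The following are equivalent.

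- (a) The RB words form a basis of $F_\varphi(X)$ for every $X$.
- (b) For every $X$, there is a monomial order for which $S_\varphi$ is a Gröbner–Shirshov basis with leading words $P(u)P(v)$.
- (c) $B$ is of Rota–Baxter type.
- (d) For some $\lambda\in\Bbbk$, $B$ is one of
$$\lambda xy,\quad \lambda yx,\quad P(x)y,\quad xP(y),\quad P(x)y+P(y)x,\quad xP(y)+yP(x),$$
$$P(x)y+xP(y)+\lambda xy,\qquad P(x)y+xP(y)-P(xy).$$

For the next theorem, write $s^it^j\,xy=D^i(x)D^j(y)$ and $s^it^j\,yx=D^j(y)D^i(x)$. A bar exchanges $s$ and $t$. The *standard identities* for an operator $\Delta$, with parameter $\kappa$, set $\Delta(xy)$ equal to one of
$$0,\quad \Delta(x)y,\quad x\Delta(y),\quad \Delta(x)y+x\Delta(y),\quad \Delta(x)\kappa\Delta(y),\quad \Delta(y)\kappa\Delta(x).$$

**Theorem 3.** Let $N$ be a constant-free bilinear combination of differential words, and let $\varphi=D(xy)-N(x,y)$. The following are equivalent.

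- (a) The differential words form a basis of $F_\varphi(X)$ for every $X$.
- (b) For every $X$, there is a monomial order for which $S_\varphi$ is a Gröbner–Shirshov basis with leading words $D(uv)$.
- (c) $N$ is of differential type.
- (d) Either $\varphi$ is a standard identity for $\Delta=D-c$, with $c,\kappa\in\Bbbk$, or
$$N=c\,xy+(s-c)^2(t-c)^2\,W\bar U\,(U\,xy\pm\bar U\,yx),\tag{1}$$
where $c\in\Bbbk$, $U,W\in\Bbbk[s,t]$ and $\bar W=-W$.

Family (1) is missing from the conjectured list. An example is
$$D(xy)=[D^3x,D^2y]-[D^2x,D^3y].$$
The right side is symmetric in $x,y$, so $D$ kills commutators. It is also a sum of commutators, so $D^2(xy)$ rewrites to $0$. Hence $N(xy,z)$ and $N(x,yz)$ both rewrite to $0$.

**Theorem 4 (identities with constants).**

- (i) Let $C=\Bbbk\langle D(1),D^2(1),\dots\rangle$. A first order $N$ is of differential type if and only if $D(xy)=N(x,y)$ is a standard identity for $\Delta=D-L$, where $L(x)=\sum c_ixc_i'$ and $c_i,c_i',\kappa\in C$.
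- (ii) For every nonzero polynomial $f$, the expression $B=f(P)\big(P(1)(xy-yx)P(1)\big)$ is of Rota–Baxter type. It lies outside the fourteen conjectured families.

Theorem 1 concerns bilinear identities and RB normal forms, not arbitrary presentations. For identities with constants we claim no classification beyond Theorem 4(i).

### Two monomial orders

For a constant-free word $w$, let $n$ be its number of letters. Let $b_m$ be the number of operator occurrences whose argument has exactly $m$ letters. Define $>_P$ by comparing $(n;b_1,\dots,b_n)$ lexicographically, and $>_D$ by comparing $(n;b_n,\dots,b_1)$. Tied words are strings of equal length, and we compare them lexicographically over a well-ordered alphabet.

Both are well-orders. Placing two words with the same $n$ in the same context adds the same amount to their values of each $b_m$, so both orders are monomial. The leading words in Theorem 2 are $P(u)P(v)$ under $>_P$. Those in Theorem 3 are $D(uv)$ under $>_D$. Thus the CD lemma gives (a)⇔(b) in both theorems.

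## 2. Proof of Theorem 1

The conditions are clearly necessary. For sufficiency we build a product on normal forms, as Ebrahimi-Fard and Guo [9] did for the Rota–Baxter identity.

Call a letter of a word *exposed* if it lies in no bracket. A *core* is an RB word that is not a bracket, or equivalently an RB word with an exposed letter. Each RB word is uniquely $\omega(a)$, with $a$ a core and $\omega$ a possibly empty string of operators.

Multiplying by $z$ and using condition 2 shows that the bilinear RB words are independent. So $\omega(x)\omega'(y)$ has a unique expansion $n_{\omega,\omega'}(x,y)$ in RB words.

**The product.** Let $R$ be the free $K$-module on the RB words over $X$, with the obvious operators. Define $u\circ v$ by induction on the number of letters, treating empty factors as units.

- (α) If $u=u'cu''$ with $c$ an exposed letter, put $u\circ v=u'c\,(u''\circ v)$.
- (β) If $v=v'cv''$ with $c$ an exposed letter, put $u\circ v=(u\circ v')\,cv''$.
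- (γ) If $u=\omega(a)$ and $v=\omega'(b)$ are brackets, with $a,b$ cores, put $u\circ v=n_{\omega,\omega'}(a,b)$, evaluated using $\circ$.

By induction, all choices in (α) and (β) agree. Each product needed in (γ) has a core as one factor, so it is defined by (α) or (β). The product preserves the number of letters.

The formula in (γ) holds trivially when $\omega$ or $\omega'$ is empty. Hence evaluation at a pair of cores kills every bilinear consequence of $\Phi$. In particular it kills $\varphi(\omega x,\omega'y)$ for $\varphi\in\Phi$. So $(R,\circ)$ satisfies $\Phi$.

**Associators in degree three.** Let $T$ be the part multilinear in $x,y,z$ of the free *nonassociative* $\Omega$-algebra satisfying $\Phi$. Consider the associators of $\omega_1x,\omega_2y,\omega_3z$, in any order, in which some $\omega_i$ is empty. Let $T_0$ be spanned by these associators and their images under operator strings.

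We claim that $T/T_0$ is spanned by RB words. Two parenthesizations of one RB word agree modulo $T_0$, so the claim makes sense.

Up to renaming variables and exchanging left and right, a monomial of $T$ is $\omega_0(\omega_1(m)\cdot\omega_2(z))$, with $m$ a product in $x,y$. Expanding the inner product, we may assume that $m$ is a core. Expanding the outer product, we may assume that $\omega_1$ or $\omega_2$ is empty. The result is an RB word unless it has the form $\omega_0\big((x\cdot\omega(y))\cdot\omega_2(z)\big)$ or its mirror image. Modulo $T_0$ this equals $\omega_0(x\cdot n_{\omega,\omega_2}(y,z))$, a combination of RB words. This proves the claim.

By condition 2, the map $T/T_0\to F_\Phi(x,y,z)$ is therefore injective. Hence *every* associator of $\omega_1x,\omega_2y,\omega_3z$ lies in $T_0$.

**Associativity of $R$.** We prove $(u\circ v)\circ w=u\circ(v\circ w)$ by induction on the number of letters. If $v=v'cv''$ has an exposed letter, both sides equal $(u\circ v')c(v''\circ w)$. If $u$ or $w$ has an exposed letter, rule (α) or (β) reduces the claim to fewer letters. So the associator vanishes when one argument is a core.

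In general, write $u,v,w$ as $\omega_1(a),\omega_2(b),\omega_3(c)$ with $a,b,c$ cores. The evaluation $T\to R$ at $(a,b,c)$ kills $T_0$ by the case just proved. So it kills the associator of $u,v,w$.

The resulting homomorphism $F_\Phi(X)\to R$ sends each RB word to itself, which proves independence. Rules (α)–(γ) are valid equalities in $F_\Phi(X)$, so the RB words also span. ∎

**Remark.** The conditions of Theorem 1 can hold when the defining rules are compatible with no monomial order. Take operators $P,R$ over $\Bbbk$ with
$$P(x)R(y)=R(x)P(y)=0,\qquad U(x)U(y)=U(R(x)y+xR(y))\quad (U=P,R).$$
The computation in §3.1 shows that the RB words form a basis. Now use the operators $P$ and $Q=R-P^2$. The RB words in $P,Q$ again form a basis, because $\Bbbk\langle P,Q\rangle=\Bbbk\langle P,R\rangle$ with the same augmentation ideal. But the rule for $P(u)P(v)$ now produces both $P(P^2(u)v)$ and $P(uP^2(v))$. In two steps $w=P^2(x)P(y)$ produces $P^2(w)$, so a compatible order would give $w>P^2(w)>P^4(w)>\cdots$.

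## 3. Proof of Theorem 2

### 3.1 The implications other than (a)⇒(d)

It is proved in [3] that the listed $B$ are of Rota–Baxter type, and that Rota–Baxter type implies that the rewriting system is terminating and confluent. The first statement is (d)⇒(c).

The second gives (c)⇒(a). Termination shows that the RB words span. For a rule $w\to v$, the polynomials $f$ and $f+c(w-v)$ have a common reduct. So congruent polynomials have the same normal form, which gives independence.

Here is also a direct check of (d)⇒(b) for $>_P$. An inclusion composition with $\psi\in S_\varphi$, whose leading word $\psi_0$ sits inside the first argument, equals
$$\varphi(q|_{\psi_0-\psi},v)-P(B(q|_\psi,v)).$$
This is trivial, and the second argument is treated likewise.

Modulo lower instances, the intersection composition at $P(u)P(v)P(w)$ is $-P(A)$, where $A=B(B(u,v),w)-B(u,B(v,w))$. Up to mirror images, $A$ is as follows.

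| $B$ | $A$ |
|---|---|
| $\lambda xy$ or $\lambda yx$ | $0$ |
| $P(x)y$ | $-\varphi(u,v)w$ |
| $P(x)y+P(y)x$ | $-\varphi(u,v)w+(\varphi(w,u)-\varphi(u,w))v+\varphi(w,v)u$ |
| $P(x)y+xP(y)+\lambda xy$ | $u\varphi(v,w)-\varphi(u,v)w$ |
| $P(x)y+xP(y)-P(xy)$ | $u\varphi(v,w)-\varphi(u,v)w+\varphi(u,vw)-\varphi(uv,w)$ |

Each term of $P(A)$ has leading word below $P(u)P(v)P(w)$, so the composition is trivial.

### 3.2 Setup for (a)⇒(d)

Assume (a) and put $F=F_\varphi(x,y,z)$. Then $F$ is a free $\Bbbk[P]$-module on the cores. In particular $P$ is injective, so expanding $P(x)P(y)P(z)$ in two ways gives
$$B(B(x,y),z)=B(x,B(y,z)).\tag{2}$$
Since $PF$ is a subalgebra, multiplying RB words preserves their exposed letters. We may therefore split (2) according to the set of exposed letters.

Let $V$ be the part of $F$ bilinear in $x,y$. It is a module over $\Lambda=\Bbbk[r,s,t]$, where $r$ applies $P$, $s$ substitutes $P(x)$ for $x$, and $t$ substitutes $P(y)$ for $y$. Let $\tau$ exchange $x$ and $y$. Then $V$ is generated by $xy$ and $yx$, with defining relations
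$$st\,xy=rB,\qquad st\,yx=r\,\tau B.\tag{3}$$

Each $E\in V$ has a unique normal form $E^+xy+E^-yx$ in which no monomial of $E^\pm$ is divisible by $st$. Write it as $\sum r^jE_j$, with each $E_j$ free of $r$.

Reversing all words shows that (a) also holds for the *mirror* $\bar B$, obtained by exchanging $s$ and $t$ in $B^+$ and $B^-$. "Symmetric" will mean invariant under this exchange. Put $\delta=B-B_0\in rV$ and $b=B^++B^-$.

**Lemma 5.**

- (i) If $c,c'\in\Bbbk$ and $(c+c'r)E$ is nonzero with normal form free of $r$, then $c'=0$.
- (ii) Suppose that $B_0$ is symmetric and that $\delta=U^+xy+U^-yx+rGB$ in $V$, with $U^\pm,G\in\Lambda$ symmetric. Then $B$, and hence $b$, is symmetric.
- (iii) Suppose that $b$ is symmetric and $H^+xy+H^-yx=0$ in $V$. Put $H=H^++H^-$. If $\deg_sH\le\deg_sb$ and $\deg_tH\le\deg_tb$, then no monomial of $H$ is divisible by $s^2t$.

*Proof.* (i) Consider the highest power of $r$.

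(ii) Normal forms modulo $r^{j+1}$ are computed by (3), using only $B$ modulo $r^j$. If $B$ is symmetric modulo $r^j$, this computation commutes with the bar, so $\delta$ is symmetric modulo $r^{j+1}$. Now induct on $j$.

(iii) Sending $xy$ and $yx$ to $1$ takes both relations (3) to $st-rb$. So $st-rb$ divides $H$. By the degree assumptions the quotient lies in $\Bbbk[r]$. No monomial of $st-rb$ is divisible by $s^2t$. ∎

Write $f_x$ for $f(P)(x)$. There are scalars $\lambda,\mu$ and polynomials $f,g,h,l$ without constant term such that
$$B_0=\lambda xy+\mu yx+f_xy+yg_x+xh_y+l_yx.\tag{4}$$
The mirror exchanges $f$ with $h$, and $g$ with $l$. We now split (2) by exposed letters.

- **Exposed $\{x,y,z\}$.** The coefficient of $yxz$ gives $\lambda\mu=0$.
- **Exposed $\{x,z\}$.** We get
$$\lambda(xh_yz+l_yxz)+\mu(zxh_y+zl_yx)=\lambda(xf_yz+xzg_y)+\mu(f_yzx+zg_yx).$$
So $\lambda\ne0$ forces $f=h$ and $g=l=0$. Likewise $\mu\neq0$ forces $g=l$ and $f=h=0$.
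- **Exposed $\{z\}$.** We get
$$(\lambda\delta+f(r)B)z+z(\mu\delta+g(r)B)=f_xf_yz+f_xzg_y+f_yzg_x+zg_yg_x.$$
So $fg=0$, and
$$f(s)f(t)\,xy=f(r)B+\lambda\delta,\qquad g(s)g(t)\,yx=g(r)B+\mu\delta.\tag{5}$$
- **Exposed $\{x\}$.** In the same way $hl=0$, and (5) holds with $h,l$ in place of $f,g$.
- **Exposed $\{y\}$.** The words beginning with $y$ give
$$g_xh_z=h_zg_x.\tag{6}$$

### 3.3 The case $(\lambda,\mu)\ne(0,0)$

Put $q=\lambda+f$ if $\lambda\ne0$, and $q=\mu+g$ if $\mu\ne0$. By (5) and Lemma 5(ii), $b$ is symmetric. Equation (5) can be rewritten as
$$q(r)B=q(s)q(t)\,xy,\qquad\text{respectively}\qquad q(r)B=q(s)q(t)\,yx.\tag{7}$$

Multiplying by $r$ gives a relation with $H=q(r)st-rq(s)q(t)$. Also $b\equiv q(s)+q(t)-q(0)\pmod r$. If $n=\deg q\ge2$, the degree assumptions of Lemma 5(iii) hold, yet $H$ contains $rs^nt^n$. So $q(r)=q(0)+cr$ with $c\in\Bbbk$.

If $\lambda\ne0$, then (7) reads $(\lambda+(c-c^2)r)B=\lambda B_0$. By Lemma 5(i), $c\in\{0,1\}$ and $B=B_0$. So $B=\lambda xy$ or $B=P(x)y+xP(y)+\lambda xy$.

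If $\mu\ne0$, then (7) reads $(\mu+(c-c^2\tau)r)B=\mu B_0$. Apply $1\pm\tau$, and note that $B_0\pm\tau B_0\ne0$. Lemma 5(i) gives $c-c^2=c+c^2=0$. So $c=0$ and $B=\mu yx$.

### 3.4 The case $\lambda=\mu=0$: finding $B_0$

Assume $B\ne0$. For an auxiliary element $E\in V$, we denote by $\lambda',\mu',f',g',h',l'$ the data of $E_0$ as in (4).

**We have $B_0\neq0$.** Otherwise $B=r^jE$ with $j\ge1$ and $E_0\ne0$, and (2) gives $E(B(x,y),z)=E(x,B(y,z))$. The part with exposed set $\{z\}$ is
$$\big((\lambda'+f'(r))B\big)z+z\big((\mu'+g'(r))B\big)=0.$$
So $\lambda',\mu',f',g'$ vanish. The part with exposed set $\{x\}$ gives $h'=l'=0$. This contradicts $E_0\ne0$.

**Each nonzero polynomial among $f,g,h,l$ has a simple zero at $0$.** Write it as $r^m\rho(r)$ with $\rho(0)\ne0$. Let $d\ge1$ be the lowest degree in $s,t$ occurring in $B_0$. Applying (3) $m$ times writes $(st)^mxy$, and likewise $(st)^myx$, as $r^mW$, where every term of $W_0$ has degree at least $md$. Then (5) gives $\rho(s)\rho(t)W=\rho(r)B$. Reducing modulo $r$ gives $md\le d$, so $m=1$.

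If $f=r\rho\neq0$, we now have $\rho(s)\rho(t)B=\rho(r)B$. The coefficient of $xy$ at $r=t=0$ gives $\rho=1$. Thus $f\in\{0,r\}$, and by the mirror $h\in\{0,r\}$.

If $g=r\rho\ne0$, then $\rho(s)\rho(t)\,\tau B=\rho(r)B$, where
$$\tau B_0=(l(s)+g(t))\,xy+(h(s)+f(t))\,yx.$$
The coefficient of $yx$ at $r=t=0$ gives $h(s)=s$. The coefficient of $xy$ at $r=s=0$ then gives $\rho^2=1$. So $\rho=\pm1$ and $\tau B=\rho B$. By (6), $P(x)$ and $P(z)$ commute, so $\tau B=B$ and $\rho=1$. Also $f=l=0$, because $fg=hl=0$.

Up to the mirror, therefore, $B_0=P(x)y+\gamma(x,y)$ with one of the following:

- **(A)** $\gamma=0$;
- **(B)** $\gamma=P(y)x$, and $\tau B=B$;
- **(C)** $\gamma=xP(y)$.

### 3.5 The case $\lambda=\mu=0$: finding $\delta$

For $E\in V$ put
$$\partial E=E(B(x,y),z)-E(x,B(y,z))-P(x)E(y,z).$$
The part of (2) with no exposed letter is
$$\partial\delta+\gamma(\delta(x,y),z)=0.\tag{8}$$

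Given $E$, write $f'(r)=rp(r)$ and $\tilde p=p(s)+p(t)-p(r)$. Note that the coefficient of $xy$ in $\tilde pB$ at $r=t=0$ is $sp(s)$.

**Lemma 6.** Let $\theta\in\Bbbk$. Suppose the parts of $\partial E+\theta\,\delta(x,y)z$ with exposed sets $\{y,z\}$ and $\{z\}$ vanish. Then $\mu'=0$, $g'=0$, and $(\lambda'+\theta)\delta=r\tilde pB$.

*Proof.* The first part is $\mu'(zP(x)y-P(x)zy)$, so $\mu'=0$. The second part is then
$$\big((\lambda'+\theta)\delta+f'(r)B-f'_xP(y)-P(x)f'_y\big)z+z\big(g'(r)B\big)-P(y)zg'_x-P(x)zg'_y.$$
Hence $g'=0$. Finally, $f'_xP(y)+P(x)f'_y=r(p(s)+p(t))B$ by (3). ∎

**Case (A).** Suppose $\delta=r^jE$ with $E_0\ne0$. Since $P(x)P(w)\equiv P(P(x)w)$ modulo $P^{j+1}F$, we have $P(x)P^j(w)\equiv P^j(P(x)w)$. So (8) gives $\partial E\in PF$.

Only the term $E(x,B(y,z))$ of $\partial E$ can expose $x$. Its part with exposed set $\{x,z\}$ gives $\lambda'=\mu'=0$. Its part with exposed set $\{x\}$ then gives $h'=l'=0$. Lemma 6 with $\theta=0$ gives $g'=0$ and $\tilde pB=0$, so $p=0$. Thus $E_0=0$, a contradiction. Hence $B=P(x)y$.

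**Cases (B) and (C).** Write $\delta=rE$. In both cases $\gamma(\delta(x,y),z)=P(B(E(x,y),z))$, using $\tau B=B$ in case (B). Cancelling $P$ in (8) gives
$$\partial E+\delta(x,y)z+\gamma(E(x,y),z)-\gamma(x,E(y,z))\in PF.$$
The third term hides $z$ and the fourth exposes $x$. So Lemma 6 applies with $\theta=1$. It gives $\mu'=0$, $g'=0$ and
$$(1+\lambda')E=\tilde pB.\tag{9}$$
Setting $r=s=t=0$ gives $\lambda'\in\{0,-1\}$.

*Suppose $\lambda'=0$.* Then $B=B_0+r\tilde pB$. The polynomial $b$ is symmetric, by $\tau B=B$ in case (B) and by Lemma 5(ii) in case (C). Moreover
$$b\equiv s+t+r\,(sp(s)+tp(t))\pmod{r^2}.$$
Multiplying $B=B_0+r\tilde pB$ by $r$ gives a relation with $H=st-r(s+t)-rst\,\tilde p$.

If $n=\deg p\geq1$, the degree assumptions of Lemma 5(iii) hold, yet $H$ contains $rs^{n+1}t$. So $p$ is constant and $(1-pr)B=B_0$. By Lemma 5(i), $p=0$ and $B=B_0$, which is on the list.

*Suppose $\lambda'=-1$.* We are in case (C), since $\tau E=E$ would force $\lambda'=\mu'=0$. By (9), $p=0$. The same argument applied to $\bar B$ gives $h'=l'=0$. Thus
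$$B=J+Z,\qquad J=P(x)y+xP(y)-P(xy),\qquad Z\in r^2V.$$

It remains to show that $Z=0$. Suppose not, and change notation so that $Z=r^jE$ with $E_0\ne0$. Substitute $\delta=-P(xy)+Z$ into (8), and use $J(xy,z)+J(x,y)z=J(x,yz)+xJ(y,z)$. Modulo $P^{j+1}F$ we obtain
$$Z(B(x,y),z)+\big[Z(x,y)P(z)-P(Z(x,y)z)\big]\equiv Z(x,B(y,z))+\big[P(x)Z(y,z)-P(xZ(y,z))\big].$$

The map $\sigma(w)=wP(z)-P(wz)$ satisfies $\sigma(Pw)=P(\sigma(w))+P(Z(w,z))$. Hence
$$\sigma(P^jw)\equiv P^j(wP(z))\pmod{P^{j+1}F}.$$
The mirror statement handles the right side. It follows that $\partial E+E(x,y)P(z)\in PF$.

Lemma 6 with $\theta=0$ gives $\mu'=0$, $g'=0$ and $\lambda'\delta=r\tilde pB$. Divide by $r$ and set $r=t=0$ to get $-\lambda'=sp(s)$. So $\lambda'=0$ and $p=0$. The mirror gives $h'=l'=0$. Thus $E_0=0$, a contradiction. Hence $B=J$, and Theorem 2 is proved. ∎

## 4. Differential type identities

### 4.1 Reduction to one equation

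Let $N$ be constant-free or first order. Each word met in rewriting $N(xy,z)-N(x,yz)$ admits at most one rule, so this polynomial has a unique normal form. Let $(\star)$ be the condition that this normal form is $0$. It follows from differential type, and also from Theorem 3(a).

**Lemma 7.** Condition $(\star)$ implies that $N$ is of differential type. For constant-free $N$ it also implies Theorem 3(a).

*Proof.* Regard $D(1)$ as an extra letter. We first check that the rules terminate. For constant-free $N$, use $>_D$. For first order $N$, define a weight that is additive on products. Give $D^i(a)$ weight $1$ for each letter $a$, and put $\|D(w)\|=M^{\|w\|}$ when $w$ has at least two letters. For large $M$ every rule lowers the weight.

Let $A$ be the free nonunital algebra on the symbols $D^i(a)$. Let $D$ act on symbols in the obvious way. Define $D(aw)=N(a,w)$, for a symbol $a$, by induction on length. This is legitimate because $D$ preserves length in the constant-free case, and only $D(w)$ is needed in the first order case.

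By induction on length, $D(uv)=N(u,v)$ for all $u,v$. Indeed, for $u=au_1$ we have $D(uv)=N(a,u_1v)=N(au_1,v)$ by $(\star)$. This use of $(\star)$ requires the identity only for products shorter than $uv$.

So evaluation in $A$ respects the rules and fixes the differential words. This proves their independence, and termination shows that they span. Finally, $N(uv,w)-N(u,vw)$ evaluates to $0$, so each of its normal forms is $0$. ∎

It remains to solve $(\star)$.

### 4.2 First order identities: proof of Theorem 4(i)

With $C=\Bbbk$, the following proof also treats the first order case of Theorem 3. Write
$$N=a(Dx,Dy)+b(Dx,y)+c(x,Dy)+d(x,y),$$
where $a=a^++a^-\in CxCyC\oplus CyCxC$, and similarly for $b,c,d$.

Condition $(\star)$ says that the product of pairs $(x,Dx)(y,Dy)=(xy,N)$ is associative when $Dx,Dy,Dz$ are treated as independent variables. This viewpoint goes back to Freeman [10]. It shows that the standard identities satisfy $(\star)$. It also shows that $(\star)$ is preserved by a *shift* $D\mapsto D-L$, with the coefficient ring $C$ held fixed.

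Sorting $(\star)$ by which variables carry $D$ gives, among others, these equations:
$$\begin{aligned}
&\text{(E1)}\quad a(a(x,y),z)=a(x,a(y,z)),\\
&\text{(E2)}\quad b(a(x,y),z)=a(x,b(y,z)),\\
&\text{(E3)}\quad a(b(x,y),z)=a(x,c(y,z)),\\
&\text{(E4)}\quad a(c(x,y),z)=c(x,a(y,z)),\\
&\text{(E5)}\quad b(b(x,y),z)=a(x,d(y,z))+b(x,yz),\\
&\text{(E6)}\quad c(x,c(y,z))=a(d(x,y),z)+c(xy,z),\\
&\text{(E7)}\quad b(d(x,y),z)+d(xy,z)=c(x,d(y,z))+d(x,yz).
\end{aligned}$$

Each equation splits further by the order in which $x,y,z$ appear. For a fixed order, constants occupy the *gaps* before, between and after the variables. The *degree* of a gap is the greatest length of a constant word occurring in it.

Substitution is multiplication in a tensor product of copies of $C$ and $C^{\mathrm{op}}$. This is the algebra of a product of free monoids, and hence a domain. So substituting one nonzero component into another gives a nonzero result, and gap degrees add. Below, $L_1,L_2,K$ denote maps of the same form as $L$.

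**Suppose $a\ne0$.** The order $yxz$ in (E1) shows that $a^+=0$ or $a^-=0$. In (E1) the degree of each outer gap of $a$ is doubled on one side only, so both are $0$. Thus $a=x\kappa y$ or $a=y\kappa x$, with $0\neq\kappa\in C$.

If $a=x\kappa y$, then (E2) and (E4) give $b=xL_1(y)$ and $c=L_2(x)y$. If $a=y\kappa x$, they give $b=L_2(y)x$ and $c=yL_1(x)$. In both cases (E3) gives $L_1(y)\kappa=\kappa L_2(y)$. This element lies in $CyC\kappa\cap\kappa CyC=\kappa CyC\kappa$. So $L_1(y)=\kappa L(y)$ and $L_2(y)=L(y)\kappa$ for some $L$.

After the shift to $D+L$ we have $b=c=0$, and then (E5) gives $d=0$. The identity is now standard.

**Suppose $a=0$.** The order $zyx$ in (E5) gives $b^-=0$. If $b\neq 0$ has gap degrees $(i_0,i_1,i_2)$, then (E5) gives
$$(2i_0,\ i_1,\ i_1+i_2,\ i_2)=(i_0,\ i_1,\ 0,\ i_2).$$
So $b=\beta xy$, and (E5) forces $\beta\in\{0,1\}$. Likewise (E6) gives $c=\gamma xy$ with $\gamma\in\{0,1\}$. The order $zxy$ in (E7) gives $d^-=0$.

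Let $L(xy)$ be the part of $d$ with empty middle gap, and $xK(y)$ the part with empty first gap. The words of (E7) with no constant between $x$ and $y$ give
$$d(x,y)=L(xy)-\beta L(x)y+\gamma xK(y).$$
After a shift we may therefore assume $d=\gamma xK(y)$, with a new $K$.

If $\gamma=0$, we are done. If $\gamma=1$, then (E7) gives $K(yz)=\beta K(y)z$. For $\beta=0$ this means $K=0$. For $\beta=1$ it means $K(y)=\kappa y$ with $\kappa\in C$, and then $\Delta(x)=D(x)+\kappa x$ satisfies the Leibniz rule. ∎

### 4.3 Arbitrary order: end of the proof of Theorem 3

Write $N=a(s,t)\,xy+b(s,t)\,yx$. On the free $\Bbbk[s,t]$-module with basis $xy,yx$, the operator $D$ acts by the matrix
$$M=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},$$
whose rows are the images of the basis vectors. Let $u$ stand for $D$ acting on $z$, and put $M'=M(t,u)$. Comparing the six orders of $x,y,z$ turns $(\star)$ into
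$$a(M,u)_{12}=b(M,u)_{11}=a(s,M')_{12}=b(s,M')_{11}=0,\tag{10}$$
$$a(M,u)_{11}=a(s,M')_{11},\qquad b(M,u)_{12}=b(s,M')_{12}.\tag{11}$$

For $N$ as in (1), the matrix $M-c$ has zero trace and determinant, so $(M-c)^2=0$. Then $a(M,u)=a(s,M')=c$ and $b(M,u)=b(s,M')=0$. Thus $(\star)$ holds.

Conversely, assume (10) and (11). By §4.2 it suffices to show that $N$ is first order or has the form (1).

If $b=0$, then $a(a(s,t),u)=a(s,a(t,u))$. The classical degree comparison for associative polynomials gives $(\deg_sa)^2\le\deg_sa$ when $a$ involves $s$, and similarly for $t$. So $N$ is first order.

Now let $b\ne0$, and let $\chi(Y)$ be the characteristic polynomial of $M$. Its coefficients are symmetric in $s,t$.

**Case 1: $\chi\notin\Bbbk[Y]$.** Extend the valuation $-\deg_s$ to an algebraic closure of $\Bbbk(s,t)$, and write $\deg$ for its negative. Let $\xi$ be an eigenvalue of $M$ of largest degree $d$. Some coefficient of $\chi$ has positive degree, so $d>0$.

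Put $p=\deg_sb$ and $q=\deg_tb$. Among the coefficients of the powers of $u$ in $b(Y,u)$, choose $\beta(Y)$ of degree $p$. Then $\beta(\xi)$ is nonzero of degree $pd$, so $\beta(M)\ne0$.

By Cayley–Hamilton, $\beta(M)=v+wM$ with $v,w$ symmetric polynomials. By (10), $v+wa=0$. Hence $w\ne0$, $p\ge1$, and $a$ is symmetric.

The eigenvalues of $M$ are therefore $a\pm\eta$, where $\eta^2=b\bar b$ and $\deg\eta=(p+q)/2$. Taking their sum and difference shows that $\deg a\le d$ and $\deg\eta\le d$.

By (11), the entry $\beta(M)_{12}=wb$ has degree at most $p$. So $\deg w=0$. Since $\beta(\xi)=\pm w\eta$, we get
$$pd=(p+q)/2\le d.$$
Thus $p=1$. Reversing all words exchanges $s$ and $t$, so $q=1$ too. Then $d=1$ and $\deg_sa=\deg_ta\le1$. So $N$ is first order.

**Case 2: $\chi\in\Bbbk[Y]$.** Now $\chi$ is also the characteristic polynomial of $M'$. Reduce $a(Y,u)$ and $a(s,Y)$ modulo $\chi(Y)$. By (10) and $b\ne0$, the remainders do not involve $Y$. By (11) they are equal, so both are a constant $c$. Hence $a=c+\chi(s)\chi(t)G$ for some polynomial $G$.

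The polynomial $a$ is not constant. Otherwise $b\bar b=a\bar a-\det M$ would be constant, and then $b(M,u)_{11}=b\ne0$, contradicting (10).

Let $b_0(u)+b_1(u)Y$ be the remainder of $b(Y,u)$ modulo $\chi(Y)$. By (10), $b_0(u)+b_1(u)a(s,t)=0$, so $b_0=b_1=0$. The same argument applies to $b(s,Y)$. Hence $b=\chi(s)\chi(t)H$ for some $H\neq0$.

The trace and determinant of $M-c$ are constants divisible by $\chi(s)$, so they vanish. Therefore
$$\chi=(Y-c)^2,\qquad \bar G=-G,\qquad G\bar G=H\bar H.$$

Write $G=KU$ and $H=KU'$ with $U,U'$ coprime. Then $U\bar U=U'\bar U'$. By coprimality, $U'$ and $\bar U$ divide each other, and the equation forces $U'=\pm\bar U$. From $\bar K\bar U=-KU$ we get $K=W\bar U$ with $\bar W=-W$. This is (1). ∎

## 5. Proof of Theorem 4(ii)

Put $e=P(1)$. The expression $B=f(P)(exye-eyxe)$ is a bilinear combination of RB words. Each of its words contains $P$ at least twice, so it lies outside the conjectured list.

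**Associativity.** We have $B(1,v)=B(u,1)=0$. So any word containing $eP(v)$ or $P(u)e$ rewrites to $0$ in one step.

Every word $m$ in a value of $B$ begins and ends with a bracket. Every word of $B(B(u,v),w)$ or $B(u,B(v,w))$ contains $em$ or $me$ for such an $m$. Hence their difference rewrites to $0$.

**Termination.** Associate to a word the forest of its brackets $P(w)$ with $w\neq1$, ordered by nesting. Let $\ell$ be the number of leaves. Let $\nu_i$ be the number of nodes whose subtree has exactly $i$ leaves.

A rule with nonzero right side has $u,v\ne1$. In each resulting word, two sibling nodes (or two roots) are replaced by a chain of nodes, the lowest of which inherits their children.

If one of the two nodes was a leaf, then $\ell$ decreases. Otherwise $\ell$ is unchanged, and two nodes with $i$ and $j$ leaves are replaced by nodes with $i+j$ leaves. In both cases $(\ell;\nu_1,\dots,\nu_\ell)$ decreases lexicographically. Each step therefore replaces a word by finitely many smaller words in a well-founded order, so the rewriting terminates. ∎

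## References

1. L. A. Bokut, Y. Chen, J. Qiu, *Gröbner–Shirshov bases for associative algebras with multiple operators and free Rota–Baxter algebras*, J. Pure Appl. Algebra 214 (2010), 89–100.
2. L. Guo, W. Y. Sit, R. Zhang, *Differential type operators and Gröbner–Shirshov bases*, J. Symbolic Comput. 52 (2013), 97–123; arXiv:1210.1815.
3. X. Gao, L. Guo, W. Y. Sit, S. Zheng, *Rota–Baxter type operators, rewriting systems and Gröbner–Shirshov bases*, arXiv:1412.8055.
4. X. Gao, L. Guo, *Rota's Classification Problem, rewriting systems and Gröbner–Shirshov bases*, arXiv:1601.04254.
5. X. Gao, L. Guo, H. Zhang, *Rota's program on algebraic operators, rewriting systems and Gröbner–Shirshov bases*, arXiv:2108.11823.
6. Z. Liu, P. Malbos, *Polygraphic resolutions for operated algebras*, arXiv:2502.16304.
7. M. R. Bremner, H. A. Elgendy, *A new classification of algebraic identities for linear operators on associative algebras*, arXiv:2109.04391.
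8. M. R. Bremner, *Operator identities of multiplicity 3 for associative algebras*, arXiv:2507.23703.
9. K. Ebrahimi-Fard, L. Guo, *Rota–Baxter algebras and dendriform algebras*, J. Pure Appl. Algebra 212 (2008), 320–339.
10. J. M. Freeman, *On the classification of operator identities*, Stud. Appl. Math. 51 (1972), 73–84.
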